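\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\loc}{\mathrm{loc}}
\begin{document}

\title[Complex Monge-Amp\`ere flows without semi-concavity]{Viscosity and pluripotential solutions to complex Monge-Amp\`ere flows without semi-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a continuous function is a viscosity solution to a complex Monge-Amp\`ere flow if and only if it is a pluripotential solution satisfying an energy inequality. No regularity in time is assumed, and the inequality is automatic under a one-sided Lipschitz bound. The same method removes the semi-concavity hypothesis from the pluripotential comparison principle, in domains and on compact K\"ahler manifolds.
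\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Degenerate complex Monge-Amp\`ere flows have been solved by viscosity methods \cite{EGZ15,DLT20} and by pluripotential methods \cite{GLZ1,GLZ2}. Guedj, Lu and Zeriahi proved that the two theories have the same subsolutions, and that the viscosity solution is the envelope of the pluripotential subsolutions \cite[Theorems A and B]{GLZ3}. Their results on supersolutions \cite[Theorems 4.1 and 4.2]{GLZ3} require semi-concavity in time. They therefore do not tell whether this envelope solves the pluripotential equation when the data are merely continuous. The purpose of this article is to extend the dictionary to solutions.

Fix a bounded domain $\Omega\subset\mathbb C^n$ and $0<T<+\infty$. We study the equation
\begin{equation}\label{eq}
dt\wedge(dd^cu_t)^n=e^{\partial_tu+F(t,z,u)}\,dt\wedge d\mu
\end{equation}
in $\Omega_T=\,]0,T[\,\times\Omega$, where
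\begin{itemize}
\item $\mu$ is a positive Radon measure on $\Omega$;
\item $F(t,z,r)$ is a Borel function, continuous and non-decreasing in $r$, and bounded on $]0,S]\times K\times[-M,M]$ for all $S<T$, $K\Subset\Omega$, $M>0$;
\item $u$ belongs to the set $\cP(\Omega_T)$ of locally bounded upper semi-continuous functions whose slices $u_t=u(t,\cdot)$ are plurisubharmonic (psh).
\end{itemize}
We say that \emph{the data are continuous} if $F$ is continuous and $\mu=g\,dV$ with $g\ge0$ continuous. We normalize $(dd^c|z|^2)^n=dV$.

Pluripotential solutions are defined in Section \ref{s:def}. Two further conditions on a potential $v$ play a role. The first is a one-sided Lipschitz condition: for each compact set $J\times K\subset\Omega_T$, with $J$ an interval, there is $0\le\kappa\in L^1(J)$ such that
\begin{equation}\tag{L}\label{L}
v(t,z)-v(s,z)\ge-\int_s^t\kappa\qquad\text{for } s<t \text{ in } J,\ z\in K.
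\end{equation}
The potentials of \cite{GLZ1} are locally uniformly Lipschitz in $t$, so they satisfy \eqref{L}. The second is the \emph{energy inequality} of Definition \ref{d:energy}. It bounds from below the variation in time of the Monge-Amp\`ere energy of the psh envelope of $\min(v_t-q_t,0)$, where $q$ is a test function.

\begin{thmA}
Assume that the data are continuous, and let $u\in\cP(\Omega_T)$ be continuous. The following are equivalent:

(i) $u$ is a viscosity solution to \eqref{eq};

(ii) $u$ is a pluripotential solution to \eqref{eq} and satisfies the energy inequality.

\noindent In this case $u(\cdot,z)$ has locally bounded variation for $\mu$-almost every $z$, and \eqref{eq} is an equality of measures in which $\partial_tu$ is the pointwise derivative. If $u$ satisfies \eqref{L}, the energy inequality can be omitted from (ii).
\end{thmA}

The analogue for supersolutions is Theorem \ref{t:super}. In general the energy inequality cannot be omitted, and viscosity solutions need not be absolutely continuous in time (Examples \ref{ex1} and \ref{ex2}).

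Our second result is a comparison principle for general data. Here $u^*$ and $v_*$ denote the upper and lower limits at boundary points.

\begin{thmB}
Let $u,v\in\cP(\Omega_T)$ be bounded. Assume that $u$ is a pluripotential subsolution, that $v$ is a pluripotential supersolution satisfying \eqref{L}, and that

(a) $u^*\le v_*$ on $[0,T[\,\times\partial\Omega$, and $v$ has a limit at each point of $\{0\}\times\partial\Omega$;

(b) $u_t\to u_0$ and $v_t\to v_0$ in $L^1_{\loc}(\mu)$ as $t\to0$, with $u_0\le v_0$.

\noindent Then $u_t\le v_t$ for almost every $t$. This holds for every $t$ if $u$ is continuous in $t$ or satisfies \eqref{L}.
\end{thmB}

The comparison principle of \cite[Theorem D]{GLZ1} requires $v$ to be semi-concave in $t$, and $\mu$ to have an almost everywhere positive $L^p$ density. Kang \cite[Theorem 1.2]{K25} allows measures dominated by the Monge-Amp\`ere measure of a bounded psh function, but asks both $u$ and $v$ to be semi-concave. Both results also need time regularity of $u$, $F$ and the boundary values, and give uniqueness only among semi-concave solutions. Theorem B contains them, and shows that the solutions of \cite{GLZ1,K25} are unique among all the potentials considered there.

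Combining the two theorems we strengthen \cite[Theorem B]{GLZ3}.

\begin{corC}
Let $\Omega$ be smooth and strictly pseudoconvex. Let $F$ be continuous on $[0,T]\times\bar\Omega\times\R$, and $\mu=g\,dV$ with $g$ bounded, continuous and positive almost everywhere. Let $h$ be continuous on the parabolic boundary, with $h_0$ psh. Then the viscosity solution $U$ with boundary values $h$ is the unique continuous pluripotential solution with these boundary values that satisfies the energy inequality.

If moreover $t\,\partial_th$ is bounded on $]0,T[\,\times\partial\Omega$ in the sense of distributions, and $F$ is Lipschitz in $(t,r)$ on bounded sets, uniformly in $z$, then $U$ is locally uniformly Lipschitz in $t$. It is then the only bounded pluripotential solution with boundary values $h$ that satisfies \eqref{L}.
\end{corC}

In Section \ref{s:compact} we also remove semi-concavity from the comparison principles of \cite{GLZ2,K26} on compact K\"ahler manifolds, which govern the uniqueness of the weak K\"ahler-Ricci flow.

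All the proofs rest on a lower bound for the time derivative of the energy of an envelope (Lemma \ref{l:key}). This is a one-sided form of the differentiation formula of Berman and Boucksom \cite{BB10}. We use it much as convex envelopes are used in the parabolic maximum principle of Krylov and Tso \cite{Tso85}. Psh envelopes and their contact sets were used for elliptic estimates by Guedj and Lu \cite{GL21}, and the idea of taking envelopes of inf-convolutions comes from \cite{GLZ3}.

\section{Pluripotential subsolutions and supersolutions}\label{s:def}

\subsection{Definitions}

Set $\lambda=dt\otimes\mu$. For $u\in\cP(\Omega_T)$, $\MA(u):=dt\wedge(dd^cu_t)^n$ is a positive Radon measure \cite[Lemma 2.2]{GLZ3}. We let $\mu\,\partial_tu$ be the distribution $\chi\mapsto-\int u\,\partial_t\chi\,d\lambda$.

\begin{defi}
A potential $u$ is a \emph{pluripotential subsolution} if, for all $a>0$,
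\begin{equation}\label{sub}
\MA(u)\ge a\,\mu\,\partial_tu+\big(aF(t,z,u)-a\log a+a\big)\lambda .
\end{equation}
A potential $v$ is a \emph{pluripotential supersolution} if the finite pointwise derivative $\partial_tv$ exists $\lambda$-a.e.\ and
\[
\MA(v)\le e^{\partial_tv+F(t,z,v)}\lambda .
\]
A \emph{pluripotential solution} is a potential with both properties.
\end{defi}

The notion of subsolution is that of \cite{GLZ3}. For potentials that are locally uniformly Lipschitz in $t$, both notions reduce to those of \cite{GLZ1}. Testing against a countable family of functions of $z$, we see that an inequality between $\MA(u)$ and a measure with a density with respect to $\lambda$ holds on almost every slice.

Inequality \eqref{sub} ignores null sets of times. For $F=0$ and $\mu=dV$, the function $|z|^2+\mathbf 1_{\{t=t_0\}}$ satisfies it without being a viscosity subsolution. This explains the words ``almost every $t$'' in Theorem B. For the same reason we use \cite[Theorem A]{GLZ3} only for continuous potentials.

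\subsection{The time derivative of a subsolution}

\begin{lemma}\label{l:sub}
Let $u$ be a pluripotential subsolution. Then $\mu\,\partial_tu$ is a signed Radon measure. The density $\alpha$ of its absolutely continuous part with respect to $\lambda$ satisfies
\[
\mu\,\partial_tu\le\alpha\lambda\qquad\text{and}\qquad \MA(u)\ge e^{\alpha+F(t,z,u)}\lambda .
\]
If $u$ is continuous, then $u(\cdot,z)$ has locally bounded variation for $\mu$-a.e.\ $z$, and $\alpha$ is its pointwise derivative $\lambda$-a.e.
\end{lemma}

\begin{proof}
Positive distributions are measures, so the first claim follows from \eqref{sub}. Write the Lebesgue decompositions $\mu\,\partial_tu=\alpha\lambda+\nu$ and $\MA(u)=\xi\lambda+\sigma$. Then \eqref{sub} splits into
\[
\sigma\ge a\nu,\qquad \xi\ge a(\alpha+F)-a\log a+a\quad\lambda\text{-a.e.}
\]
Letting $a\to+\infty$ gives $\nu\le0$. Taking the supremum over rational $a$ gives $\xi\ge e^{\alpha+F}$.

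Assume that $u$ is continuous, and fix $J\times K\Subset\Omega_T$. The mollifications of $u$ in time converge pointwise to $u$, and their time derivatives are bounded in $L^1(J\times K,\lambda)$. By Fatou's lemma, the variation of $u(\cdot,z)$ on $J$ is $\mu$-integrable on $K$. Hence $\mu\,\partial_tu$ is the $\mu$-integral of the Stieltjes measures of the functions $u(\cdot,z)$. Their Lebesgue decompositions give the last claim.
\end{proof}

\subsection{Elliptic tools}

We use the Bedford-Taylor theory \cite{BT82,GZ17} freely, together with the following three facts. If $f$ is continuous on a closed ball $\bar B$, $P_B(f)$ denotes the largest psh function below $f$ in $B$.

\begin{itemize}
\item[(P1)] If $\phi\le\phi'$ are bounded psh functions, then $(dd^c\phi)^n\le(dd^c\phi')^n$ on $\{\phi=\phi'\}$. This follows from Demailly's inequality for the maximum of two psh functions (see \cite{GZ17}).
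\item[(P2)] If $\mu$ vanishes on pluripolar sets and $\phi_1,\dots,\phi_n$ are bounded psh functions with $(dd^c\phi_i)^n\ge f_i\mu$, $f_i\geq 0$, then $dd^c\phi_1\wedge\dots\wedge dd^c\phi_n\ge(f_1\cdots f_n)^{1/n}\mu$ \cite[Theorem 1.3]{Din09}.
\item[(P3)] Let $f$ and $G\ge0$ be continuous on $\bar B$. Assume that $(dd^cQ)^n\le G\,dV$ at $z_0$ whenever a $C^2$ function $Q$ touches $f$ from below at $z_0\in B$ and $dd^cQ(z_0)\ge0$. Then $(dd^cP_B(f))^n\le G\,dV$. This is the local form of \cite[Theorem A]{GLZ19}. By monotone approximation, it also holds when $G$ is bounded and upper semi-continuous.
\end{itemize}

\section{The energy of plurisubharmonic envelopes}

\subsection{Variation of the energy}

Let $B$ be a ball and $w$ a continuous psh function near $\bar B$. Let $H$ be the harmonic function in $B$ with boundary values $w$. Let $\cA$ be the set of psh functions $\phi$ in $B$ such that $w\le\phi\le H$. Extended by $w$, they are psh near $\bar B$. By Stokes' theorem, $\int_B(dd^c\phi)^n\le m:=\int_{\bar B}(dd^cw)^n$. Set
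\[
E(\phi)=\frac1{n+1}\sum_{k=0}^n\int_B(\phi-w)(dd^c\phi)^k\wedge(dd^cw)^{n-k}.
\]
Differences of the extended functions have compact support, so the usual integrations by parts apply. They give
\[
E(\phi')-E(\phi)=\frac1{n+1}\sum_{k=0}^n\int_B(\phi'-\phi)(dd^c\phi')^k\wedge(dd^c\phi)^{n-k},
\]
and show that the terms of this sum are non-increasing in $k$. Thus
\begin{equation}\label{conc}
\int_B(\phi'-\phi)(dd^c\phi')^n\le E(\phi')-E(\phi)\le\int_B(\phi'-\phi)(dd^c\phi)^n .
\end{equation}
In particular $E$ is non-decreasing, and $m$-Lipschitz for the uniform norm.

An important case is $w=A\rho$, where $A>0$, $B=B(z_B,R)$ and $\rho=|z-z_B|^2-R^2$. Then $H=0$ and
\[
E(\phi)-E(0)=\cE(\phi):=\frac1{n+1}\int_B\phi\,(dd^c\phi)^n\le0 .
\]
For $0<b\le A$, \eqref{conc} yields $E(\phi)\le E(b\rho)+b^n\int_B(\phi-b\rho)\,dV$. Since $E(b\rho)\le E(0)$, we get
\begin{equation}\label{L1}
\int_B|\phi|\,dV\le b\int_B|\rho|\,dV+b^{-n}|\cE(\phi)| .
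\end{equation}

\begin{lemma}\label{l:key}
Let $J$ be a compact interval, $(\Gamma_t)_{t\in J}$ a family in $\cA$, $K\subset B$ a Borel set and $f$ a bounded Borel function on $J\times K$. Assume that
\begin{enumerate}
\item $\Gamma_t\le f_t$ on $K$, and $(dd^c\Gamma_t)^n|_B$ is carried by $K\cap\{\Gamma_t=f_t\}$;
\item $f_t-f_s\ge-\int_s^t\kappa$ on $K$ for $s<t$, where $0\le\kappa\in L^1(J)$.
\end{enumerate}
Set $e(t)=E(\Gamma_t)$ and $Df_t=\liminf_{k\to\infty}k(f_t-f_{t-1/k})$. Then $e$ is differentiable almost everywhere, $e(t_2)-e(t_1)\ge\int_{t_1}^{t_2}e'$ for $t_1<t_2$, and
\[
e'(t)\ge\int_KDf_t\,(dd^c\Gamma_t)^n\qquad\text{for almost every } t.
\]
\end{lemma}

\begin{proof}
For $s<t$, \eqref{conc} and the hypotheses give
\[
e(t)-e(s)\ge\int_B(\Gamma_t-\Gamma_s)(dd^c\Gamma_t)^n\ge\int_K(f_t-f_s)(dd^c\Gamma_t)^n\ge-m\int_s^t\kappa .
\]
So $e+m\int\kappa$ is non-decreasing, which proves the first two claims. Fix $t$ at which $e$ and $\int\kappa$ are differentiable. The functions $k(f_t-f_{t-1/k})$ are uniformly bounded from below, and the last claim follows from Fatou's lemma.
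\end{proof}

\subsection{The envelope of a difference}

\begin{lemma}\label{l:env}
Let $D\subset B$ be open. Let $\phi,W$ be bounded psh functions in $D$ with $\phi\ge W$ outside a compact set $K\subset D$. There is a largest psh function $\Gamma\le0$ in $B$ such that $\Gamma+W\le\phi$ in $D$. Its Monge-Amp\`ere measure is carried by $\mathcal C=K\cap\{\Gamma=\phi-W<0\}$, and
\[
(dd^c\Gamma)^n+(dd^cW)^n\le(dd^c\phi)^n\quad\text{on }\mathcal C.
\]
\end{lemma}

\begin{proof}
The regularized supremum $\Gamma$ of the competitors is bounded. It satisfies $\Gamma+W\le\phi$ almost everywhere, hence everywhere. We may assume $\Gamma\not\equiv0$, so that $\Gamma<0$.

Take continuous functions $\phi_j\downarrow\phi$ on $D$. The corresponding envelopes $\Gamma_j$ decrease to $\Gamma$, and are negative for large $j$. The obstacle $f_j=\min(\phi_j-W,0)$ vanishes off $K$, and its extension by zero is lower semi-continuous in $B$. By balayage \cite[Corollary 9.2]{BT82}, $(dd^c\Gamma_j)^n$ is carried by $\{\Gamma_j=f_j\}\subset K\cap\{\Gamma_j\ge\phi-W\}$. Therefore
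\[
\int_D(\phi-W-\Gamma_j)(dd^c\Gamma_j)^n\le0 .
\]
By the Bedford-Taylor convergence theorem, $(dd^c\Gamma)^n$ is supported in $K$ and the same inequality holds for $\Gamma$. The integrand is now non-negative, so $(dd^c\Gamma)^n$ is carried by $\mathcal C$. The last assertion is (P1) applied to $\Gamma+W\le\phi$.
\end{proof}

\subsection{The energy inequality}

\begin{defi}\label{d:energy}
Let $v$ be a continuous pluripotential supersolution. Consider an interval $J=[t_1,t_2]\subset\,]0,T[$, a ball $B\Subset\Omega$, and a function $q$ of class $C^{1,2}$ near $J\times\bar B$, with psh slices, such that $q<v$ on $J\times\partial B$. Set $\Gamma_t=P_B(\min(v_t-q_t,0))$. We say that $v$ satisfies the \emph{energy inequality} if, for all such $J,B,q$,
\begin{equation}\label{EI}
\cE(\Gamma_{t_2})-\cE(\Gamma_{t_1})\ge\int_{J\times B}(\partial_tv-\partial_tq)\,\MA(\Gamma).
\end{equation}
\end{defi}

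Note that $A\rho<v-q$ on $J\times\bar B$ for large $A$, so that $\Gamma_t\in\cA$ for $w=A\rho$. By Lemma \ref{l:env}, $\MA(\Gamma)=\psi\lambda$ with $0\le\psi\le e^{\partial_tv+F}$. Since $xe^x\ge-1$, the function $(\partial_tv-\partial_tq)\psi$ is bounded from below, and the right-hand side of \eqref{EI} is well defined.

\begin{prop}\label{p:auto}
A continuous pluripotential supersolution satisfying \eqref{L} satisfies the energy inequality.
\end{prop}

\begin{proof}
By Lemma \ref{l:env}, Lemma \ref{l:key} applies to $f=v-q$. For almost every $t$ we have $Df_t=\partial_tv-\partial_tq$ $\mu$-a.e., and $(dd^c\Gamma_t)^n\ll\mu$.
\end{proof}

\section{Viscosity vs pluripotential (super)solutions}

Throughout this section the data are continuous.

\subsection{Viscosity concepts}

We follow \cite{EGZ15}. A continuous function $v$ is a viscosity supersolution if
\[
(dd^cq_{t_0})^n\le e^{\partial_tq+F(t_0,z_0,v)}g\,dV\quad\text{at }(t_0,z_0)
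\]
whenever a $C^{1,2}$ function $q$ touches $v$ from below at $(t_0,z_0)$ and $dd^cq_{t_0}(z_0)\ge0$. It is a viscosity subsolution if the reverse inequality holds for all $q$ touching from above. It is a viscosity solution if it is both. Subsolutions have psh slices. By \cite[Theorem A]{GLZ3}, a continuous potential is a viscosity subsolution if and only if it is a pluripotential subsolution.

\subsection{Comparison of supersolutions}

\begin{theorem}\label{t:super}
Let $v\in\cP(\Omega_T)$ be continuous, and differentiable in $t$ at $\lambda$-almost every point. The following are equivalent:

(i) $v$ is a viscosity supersolution;

(ii) $v$ is a pluripotential supersolution and satisfies the energy inequality.

\noindent If $v$ satisfies \eqref{L}, the energy inequality can be omitted from (ii).
\end{theorem}

The difficulty in (i)$\Rightarrow$(ii) is that $\partial_tv$ has no upper bound, so the Monge-Amp\`ere measures of approximants might concentrate. We exclude this by an entropy estimate for suitable envelopes. Write $\Phi(t,z)=F(t,z,v(t,z))$.

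\begin{prop}\label{p:main}
Let $v$ be as in Theorem \ref{t:super} (i). Let $J=[t_1,t_2]\subset\,]0,T[$, let $B\Subset\Omega$ be a ball, and let $q$ be $C^{1,2}$ near $J\times\bar B$ with psh slices. Let $w$ be continuous and psh near $\bar B$, with $w<v-q$ on $J\times\bar B$. Set $\Gamma_t=P_B(\min(v_t-q_t,H))\in\cA$. Then $\MA(\Gamma)=\psi\lambda$ on $J\times B$, where $\psi\le e^{\partial_tv+\Phi}$, and
\[
E(\Gamma_{t_2})-E(\Gamma_{t_1})\ge\int_{J\times B}(\partial_tv-\partial_tq)\,\psi\,d\lambda .
\]
\end{prop}

\begin{proof}
\emph{Step 1. Regularization.} Fix a compact interval $I\subset\,]0,T[$ containing $J$ in its interior. On $J\times\bar B$ set
\[
v^\e(t,z)=\min_{s\in I}\Big\{v(s,z)+\frac{(t-s)^2}{2\e}\Big\}.
\]
Minimizers satisfy $|s-t|\le C\sqrt\e$, so they are interior to $I$ for small $\e$. The function $v^\e$ is continuous and uniformly Lipschitz in $t$, and $v^\e\to v$ uniformly.

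Let $p^\e(t,z)$ be the largest value of $(t-s)/\e$ over all minimizers $s$. This function is bounded and upper semi-continuous. Using the corresponding $s$ as a competitor at time $t-\tau$ gives $v^\e_{t-\tau}\le v^\e_t-\tau p^\e_t+\tau^2/2\e$. Hence $Dv^\e\ge p^\e$.

Suppose that $d=\partial_tv(t,z)$ exists. Let $s$ be a minimizer and $x=(t-s)/\e$. Comparing $s$ with the competitor $t-\e d$ gives $(x-d)^2\le o(1)(1+|x|)$ as $\e\to0$. Therefore $p^\e\to\partial_tv$ $\lambda$-a.e.

\smallskip
\emph{Step 2. The slices.} Put $f^\e=v^\e-q$ and $\Gamma^\e_t=P_B(\min(f^\e_t,H))$. For small $\e$ we have $w\le f^\e$, so $\Gamma^\e_t\in\cA$. Moreover $\Gamma^\e$ is uniformly Lipschitz in $t$, and $\Gamma^\e\to\Gamma$ uniformly.

The measure $(dd^c\Gamma^\e_t)^n|_B$ is carried by $\{\Gamma^\e_t=f^\e_t\}$. Indeed, near any other point we have $\Gamma_t^\e<c<f^\e_t$ for some constant $c$. The balayage of $\Gamma^\e_t$ in a small ball stays below $c$ and below $H$ by the maximum principle, so it equals $\Gamma^\e_t$.

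Let $Q$ touch $\min(f^\e_t,H)$ from below at $z_0\in B$, with $dd^cQ(z_0)\ge0$. If $Q(z_0)=H(z_0)$, then $\Delta Q(z_0)\le0$, so $dd^cQ(z_0)=0$. Otherwise let $s_0$ be a minimizer for $v^\e(t,z_0)$. The function
\[
(s,z)\mapsto Q(z)+q_t(z)-\frac{(t-s)^2}{2\e}
\]
touches $v$ from below at $(s_0,z_0)$. Hence, at $z_0$,
\[
(dd^cQ)^n\le(dd^c(Q+q_t))^n\le e^{p^\e(t,z_0)+\Phi(s_0,z_0)}g\,dV .
\]
Since $\Phi$ is uniformly continuous on $I\times\bar B$, (P3) yields
\begin{equation}\label{dens}
\MA(\Gamma^\e)=\psi^\e\lambda,\qquad 0\le\psi^\e\le e^{p^\e+\Phi+o(1)},
\end{equation}
where $o(1)$ is uniform on $J\times B$.

\smallskip
\emph{Step 3. The entropy estimate.} Lemma \ref{l:key}, applied to $f^\e$, gives
\begin{equation}\label{eeps}
E(\Gamma^\e_{t_2})-E(\Gamma^\e_{t_1})\ge\int_{J\times B}(p^\e-\partial_tq)\,\psi^\e\,d\lambda .
\end{equation}
The left-hand side converges to $E(\Gamma_{t_2})-E(\Gamma_{t_1})$. We also have $\log\psi^\e\le p^\e+C$ and $\int\psi^\e d\lambda\le m|J|$. Thus
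\[
\int_{J\times B}\psi^\e\log\psi^\e\,d\lambda\le C',
\]
with $C'$ independent of $\e$, and the $\psi^\e$ are uniformly integrable. By the Dunford-Pettis theorem, along a sequence $\e\to0$ they converge weakly in $L^1(\lambda)$ to some $\psi$. Since $\Gamma^\e\to\Gamma$ uniformly, $\MA(\Gamma)=\psi\lambda$.

\smallskip
\emph{Step 4. Passing to the limit.} By Egorov's theorem there are increasing Borel sets $Z_k\subset J\times B$, whose complements $Z_k^c$ satisfy $\lambda(Z_k^c)\to0$, such that on $Z_k$ the function $\partial_tv$ is bounded and $p^\e\to\partial_tv$ uniformly along our sequence. By \eqref{dens}, $\psi\le e^{\partial_tv+\Phi}$ a.e.\ on each $Z_k$, hence a.e.

Again by \eqref{dens}, $(p^\e-\partial_tq)\psi^\e\ge-C$ with $C$ independent of $\e$. So \eqref{eeps} gives
\[
E(\Gamma_{t_2})-E(\Gamma_{t_1})\ge\int_{Z_k}(\partial_tv-\partial_tq)\,\psi\,d\lambda-C\lambda(Z_k^c).
\]
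The integrand is bounded from below, and we conclude by letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:super}]
\emph{We first show that (i) implies (ii).} Fix a ball $B\Subset\Omega$, a compact interval $J_0\subset\,]0,T[$ and $\delta>0$. Divide $J_0$ into intervals $J_i\ni s_i$ such that $|v_t-v_{s_i}|\le\delta$ on $\bar B$ for $t\in J_i$. Apply Proposition \ref{p:main} on each $J_i$, with $q=0$ and $w=v_{s_i}-2\delta$. We obtain a function $\Gamma^\delta$ on $J_0\times B$ such that
\[
v-3\delta\le\Gamma^\delta\le v,\qquad \MA(\Gamma^\delta)=\psi_\delta\lambda,\qquad\psi_\delta\le e^{\partial_tv+\Phi}.
\]
The balayage argument of Step 2 shows that $(dd^c\Gamma^\delta_t)^n$ is carried by $\{\Gamma_t^\delta=v_t\}$. So $\MA(\Gamma^\delta)\le\MA(v)$ by (P1).

As $\delta\to0$, the positive measures $\MA(v)-\MA(\Gamma^\delta)$ tend weakly to zero, hence their mass on compact sets tends to zero. Thus $\MA(v)(Z)=\lim\int_Z\psi_\delta\,d\lambda$ for every relatively compact Borel subset $Z$ of the interior of $J_0\times B$. It follows that $\MA(v)\ll\lambda$, with density at most $e^{\partial_tv+\Phi}$. The energy inequality is Proposition \ref{p:main} with $w=A\rho$.

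\smallskip
\emph{We now show that (ii) implies (i).} Suppose that $q$ touches $v$ from below at $(t_0,z_0)$ and violates the viscosity inequality. Then $dd^cq_{t_0}(z_0)>0$. Set $J=[t_0-r,t_0]$, $B=B(z_0,r)$ and
\[
\tilde q=q+\gamma\big(r^2/2-|z-z_0|^2-(t-t_0)^2\big).
\]
For small $r,\gamma>0$, the function $\tilde q$ has psh slices and satisfies $(dd^c\tilde q_t)^n\ge e^{\partial_t\tilde q+\Phi}\mu$ near $J\times\bar B$. Moreover $\tilde q<v$ on $J\times\partial B$ and on $\{t_0-r\}\times\bar B$.

Let $\Gamma_t=P_B(\min(v_t-\tilde q_t,0))$, so that $\Gamma_{t_0-r}=0$. By Lemma \ref{l:env}, for almost every $t$ the measure $(dd^c\Gamma_t)^n$ is absolutely continuous with respect to $\mu$ and is carried by a set on which
\[
e^{\partial_t\tilde q+\Phi}\mu\le(dd^c\tilde q_t)^n\le(dd^cv_t)^n\le e^{\partial_tv+\Phi}\mu .
\]
Hence the right-hand side of \eqref{EI} is non-negative, and $\cE(\Gamma_{t_0})=0$. By \eqref{L1}, $\Gamma_{t_0}=0$. So $v(t_0,z_0)\ge\tilde q(t_0,z_0)=v(t_0,z_0)+\gamma r^2/2$, which is absurd.

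The last assertion is Proposition \ref{p:auto}.
\end{proof}

\subsection{Comparison of solutions}

\begin{proof}[Proof of Theorem A]
Under either (i) or (ii), $u$ is a subsolution in both senses, by \cite[Theorem A]{GLZ3}. By Lemma \ref{l:sub}, $u(\cdot,z)$ has locally bounded variation for $\mu$-a.e.\ $z$, the derivative $\partial_tu$ exists $\lambda$-a.e., and $\MA(u)\ge e^{\partial_tu+F}\lambda$. All the assertions now follow from Theorem \ref{t:super}.
\end{proof}

In the two examples below, $\Omega$ is the unit ball, $T=1$, $g=1$, and $c$ is the Cantor function.

\begin{example}\label{ex1}
Take $F=0$ and $u=|z|^2-c(t)$. We have $\MA(u)=\lambda$, $\mu\,\partial_tu\le0$, and $\partial_tu=0$ almost everywhere. So $u$ is a pluripotential solution. Now $c=1/2$ on $[1/3,2/3]$, and $c(1/3-\tau)\le1/2-\tau$ for small $\tau>0$. Hence $|z|^2-1/2-(t-1/3)$ touches $u$ from below at $t=1/3$. Since $1>e^{-1}$, $u$ is not a viscosity supersolution.

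By Theorem A, the viscosity solution with the same boundary values is a second pluripotential solution. Theorem B therefore fails without \eqref{L}, and also if $\kappa$ is allowed to be a non-atomic measure.
\end{example}

\begin{example}\label{ex2}
Let $a(t)=0$ on the Cantor set, and $a(t)=(t-x)^2(y-t)^2/(y-x)^2$ on each complementary interval $]x,y[$. Then $a\in C^{1,1}$ and $\log a\in L^1$. Set
\[
F(t,z)=-a'(t)|z|^2,\qquad u(t,z)=a(t)|z|^2+n\int_0^t\log a-c(t).
\]
Off the Cantor set, $u$ is a classical solution. Let $t_0$ be in the Cantor set. The left derivative of $u$ at $t_0$ is $-\infty$, so there is no test function from above. The slice $u_{t_0}$ is constant, so test functions from below have $dd^cq\le0$. Thus $u$ is a viscosity solution. Although $F$ is Lipschitz, $u(\cdot,z)$ is not absolutely continuous for any $z$.
\end{example}

\section{The pluripotential comparison principle}

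We return to general data.

\begin{proof}[Proof of Theorem B]
Fix $S<T$ and $\delta>0$, and let $M$ bound $|u|$ and $|v|$. By (a) and compactness, there are a compact set $K\subset\Omega$ and $\tau_0\in\,]0,S[$ such that, on $\Omega\setminus K$,
\begin{equation}\label{lat}
\begin{aligned}
u_{t'}&\le v_t+\delta&&\text{for } t,t'\in\,]0,S],\ |t-t'|\le\tau_0,\\
v_{t'}&\le v_t+\delta&&\text{for } t,t'\in\,]0,\tau_0].
\end{aligned}
\end{equation}
Let $C$ bound $|F|$ on $]0,S]\times K\times[-M,M]$. Write $\MA(v)=\xi\lambda$. By the Chern-Levine-Nirenberg inequality, $\xi$ is $\lambda$-integrable on $]0,S[\,\times K$.

\smallskip
\emph{Step 1. Regularization of $u$.} Let $0<\tau\le\tau_0$ and $0<\e<\tau$. Take a smooth function $\chi\ge0$ with integral $1$ and compact support in $]0,\e[$. For a function $f$ of $(t,z)$ and $t\in[\tau,S]$, write
\[
\langle f\rangle_t=\int f_{t-\tau+\sigma}\,\chi(\sigma)\,d\sigma .
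\]
Put $\Phi=F(t,z,u)$ and $U=\langle u\rangle$. The function $U$ has psh slices, and is smooth and uniformly Lipschitz in $t$. We claim that
\begin{equation}\label{moll}
(dd^cU_t)^n\ge e^{\partial_tU_t+\langle\Phi\rangle_t}\mu .
\end{equation}

By Lemma \ref{l:sub}, $\partial_tU_t\le\langle\alpha\rangle_t$ $\mu$-a.e., and $(dd^cu_{t'})^n\ge e^{\alpha_{t'}+\Phi_{t'}}\mu$ for almost every $t'$. In particular $\mu$ vanishes on pluripolar sets. The measure $(dd^cU_t)^n$ is the average, with respect to $\chi^{\otimes n}$, of the mixed measures of $n$ slices of $u$. This is clear after convolution in $z$, and passes to the decreasing limit. So (P2) and Jensen's inequality give
\[
(dd^cU_t)^n\ge\big\langle e^{(\alpha+\Phi)/n}\big\rangle_t^{\,n}\,\mu\ge e^{\langle\alpha+\Phi\rangle_t}\mu,
\]
which proves \eqref{moll}.

\smallskip
\emph{Step 2. The envelope.} Let $0<s<\tau/2$. Define
\[
W_t=v_s+\frac{t-s}{\tau-s}(U_\tau-v_s)\ \text{ for } t\in[s,\tau],\qquad W_t=U_t\ \text{ for } t\in[\tau,S].
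\]
The slices $W_t$ are psh, and $W_t\le v_t+\delta$ off $K$ by \eqref{lat}. Fix a ball $B\supset\bar\Omega$ and $w=A\rho$ with $w\le-2M$ on $\Omega$. Let $\Gamma_t$ be the largest psh function $\le0$ in $B$ such that $\Gamma_t+W_t\le v_t+\delta$ in $\Omega$. Then $\Gamma_t\in\cA$ and $\Gamma_s=0$.

By Lemma \ref{l:env} and \eqref{L}, Lemma \ref{l:key} applies to $f=v-W+\delta$ on $[s,S]\times K$. For almost every $t$ we have $(dd^c\Gamma_t)^n=\psi_t\mu$ in $B$, where $\psi_t$ vanishes outside $\mathcal C_t=K\cap\{\Gamma_t=f_t<0\}$ and $\psi_t\le\xi_t$. The function $e(t)=\cE(\Gamma_t)$ satisfies $e(s)=0$ and
\begin{equation}\label{der}
e'(t)\ge\int_K(\partial_tv-\partial_tW)\,\psi_t\,d\mu\quad\text{for a.e. } t.
\end{equation}

\emph{Step 3. The interval $[s,\tau]$.} We have $\log\psi_t\le\partial_tv+C$, and $x\log x-xy\ge-e^y$ for $x\ge0$. So the integrand in \eqref{der} is at least $-e^{C+\partial_tW}$. Therefore
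\[
e(\tau)\ge-\tau e^C\int_K\exp\Big(\frac{U_\tau-v_s}{\tau-s}\Big)d\mu .
\]
Fix $\tau$ and let $\e,s\to0$. By (b) and bounded convergence, the integral tends to $\int_Ke^{(u_0-v_0)/\tau}d\mu\le\mu(K)$. For each $\tau$ we can thus choose $\e,\chi$ and $s$ so that
\[
e(\tau)\ge-\tau e^C(\mu(K)+1).
\]

\emph{Step 4. The interval $[\tau,S]$.} On $\mathcal C_t$ we have $v_t<U_t$. By \eqref{moll} and Lemma \ref{l:env}, for almost every $t$,
\[
\partial_tU+\langle\Phi\rangle\le\partial_tv+F(t,z,v)\le\partial_tv+F(t,z,U)\quad\mu\text{-a.e. on }\mathcal C_t .
\]
Set $R=|\langle\Phi\rangle-F(t,z,U)|\le2C$. Then \eqref{der} gives $e'(t)\ge-\int_KR_t\xi_t\,d\mu$.

Translations in $t$ are continuous in $L^1$, for each $z$. Hence, as $\tau\to0$, $U\to u$ and $\langle\Phi\rangle\to\Phi$ in $L^1(]0,S[\,\times K,\lambda)$, where we extend these functions by zero for $t<\tau$. Since $F$ is continuous in $r$, $R\to0$ in $\lambda$-measure. So $\int R\,\xi\,d\lambda\to0$ by dominated convergence.

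\smallskip
\emph{Step 5. Conclusion.} Steps 3 and 4 show that $\sup_{[\tau,S]}|e|\to0$ as $\tau\to0$. We have $(U_t-v_t-\delta)_+\le|\Gamma_t|$ in $\Omega$, so \eqref{L1} yields
\[
\int_\tau^S\!\int_\Omega(U_t-v_t-\delta)_+\,dV\,dt\longrightarrow0 .
\]
Since $U\to u$ in $L^1(dt\,dV)$, we get $u\le v+\delta$ almost everywhere in $]0,S[\,\times\Omega$. Let $\delta\to0$ and $S\to T$. As the slices are psh, $u_t\le v_t$ in $\Omega$ for almost every $t$.

Finally assume that $u$ is continuous in $t$ or satisfies \eqref{L}. Given $t$, take times $t_k\downarrow t$ at which the inequality holds. Then $u_t\le\liminf u_{t_k}\le\limsup v_{t_k}\le v_t$.
\end{proof}

\begin{proof}[Proof of Corollary C]
The viscosity solution $U$ exists and is unique by \cite{DLT20} and \cite[Theorem B]{GLZ3}. The first assertion follows from Theorem A.

For the second we use the scaling argument of \cite{GLZ1}. Fix $S<T$. For $b$ close to $1$ and $C$ large, independent of $b$, the function
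\[
b^{-1}U(bt,z)-C|b-1|(t+1)
\]
is a viscosity subsolution in $\Omega_S$, with boundary values at most $h$. By the viscosity comparison principle \cite[Theorem B]{EGZ15}, it lies below $U$. Thus $U(bt,z)-U(t,z)\le C'|b-1|$ for $b$ on both sides of $1$, and $U$ is locally uniformly Lipschitz in $t$. Uniqueness follows by applying Theorem B twice.
\end{proof}

\section{Compact K\"ahler manifolds}\label{s:compact}

Let $X$ be a compact K\"ahler manifold of dimension $n$, with a volume form $dV$. We consider
\begin{equation}\label{glob}
dt\wedge(\omega_t+dd^cu_t)^n=e^{\partial_tu+F(t,x,u)}\,dt\wedge d\mu
\end{equation}
in $]0,T[\,\times X$, under the following assumptions, where $A\ge0$ is a constant:
\begin{itemize}
\item $\theta$ is a smooth closed semi-positive $(1,1)$-form with $\int_X\theta^n>0$;
\item $(\omega_t)_{0\le t<T}$ is a continuous family of smooth closed $(1,1)$-forms, $\omega_t\ge\theta$, and $e^{At}\omega_t$ is non-decreasing in $t$;
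\item $\mu$ is a finite positive measure;
\item $F$ is as before, except that only $r\mapsto F+Ar$ is required to be non-decreasing.
\end{itemize}

Theorem A is local. It applies to \eqref{glob} when the data are continuous, $\omega_t$ is smooth in $t$ and $F$ is non-decreasing in $r$: if $\omega_t=dd^c\rho_t$ in a chart, then $u+\rho$ solves an equation of type \eqref{eq}. The comparison principle needs a modified argument, because psh functions on $X$ are constant.

\begin{theorem}
Let $u,v$ be bounded and locally uniformly Lipschitz in $t\in\,]0,T[$, with $\omega_t$-psh slices. Assume that $u$ satisfies \eqref{glob} with $\ge$, and $v$ with $\le$. If $u_t\to u_0$ and $v_t\to v_0$ in $L^1(\mu)$ as $t\to0$, with $u_0\le v_0$, then $u\le v$.
\end{theorem}

In particular, the solutions constructed in \cite{GLZ2,K26} are unique among all bounded solutions that are locally uniformly Lipschitz in $t$, whether semi-concave or not.

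\begin{proof}
Let $M$ bound $|u|$ and $|v|$. Fix $S<T$ and $0<\eta<1/4$, and put $\beta=1-2\eta$. Below, $C$ denotes constants independent of $\eta,\tau,s$. Take $\tau>0$ so small that $(1-\eta)e^{-A\tau}\ge\beta$, and let $0<s<\tau/2$. For $t\in[s,S]$ set $t'=\max(s,t-\tau+s)$. Then
\[
\omega_t\ge\eta\theta+\beta\omega_{t'} .
\]
Let $W_t=u_{t'}$ for $t\ge\tau$. On $[s,\tau]$, let $W_t$ be the affine path from $v_s$ to $u_s$. Each $W_t$ is $\omega_{t'}$-psh.

Set $f=v-\beta W+2\eta M$, and let $\Gamma_t$ be the largest $\eta\theta$-psh function below $\min(f_t,0)$. Since $f_s\ge0$, we have $\Gamma_s=0$. Put $m_t=(\eta\theta+dd^c\Gamma_t)^n$, which has mass $m=\eta^n\int_X\theta^n$.

The function $\min(f_t,0)$ is a difference of bounded quasi-psh functions. So the approximation argument of Lemma \ref{l:env} shows that $m_t$ is carried by $\{\Gamma_t=\min(f_t,0)\}$. The function $\Gamma_t+\beta W_t$ is $\omega_t$-psh and at most $v_t+2\eta M$. Hence (P1) gives, on $\mathcal C_t=\{\Gamma_t=f_t<0\}$,
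\begin{equation}\label{cglob}
m_t+\beta^n(\omega_{t'}+dd^cW_t)^n\le(\omega_t+dd^cv_t)^n .
\end{equation}
For almost every $t$, the right-hand side is $\xi_t\mu$, and $\mathbf 1_{\mathcal C_t}m_t=\psi_t\mu$ with $\psi_t\le\xi_t\le e^{\partial_tv+C}$.

Let $E$ be the Monge-Amp\`ere energy of bounded $\eta\theta$-psh functions, with $E(0)=0$, and put $e(t)=E(\Gamma_t)\le0$. This energy satisfies \eqref{conc} (see \cite{BEGZ10}), so the proof of Lemma \ref{l:key} applies to $\min(f,0)$. We have $D\min(f,0)\ge0$ where $f\ge0$. Thus
\[
e'(t)\ge\int_X(\partial_tv-\beta\,\partial_tW)\,\psi_t\,d\mu\quad\text{for a.e. } t.
\]
As in Step 3 of the proof of Theorem B, we can choose $s$ so that $e(\tau)\ge-C\tau$.

Now let $t>\tau$. On $\mathcal C_t$ we have $0\le W-v\le4\eta M-\Gamma_t$. Set $R=|F(t',x,W)-F(t,x,W)|$. By \eqref{cglob}, $\mu$-a.e.\ on $\mathcal C_t$,
\[
\partial_tv-\partial_tW\ge n\log\beta-R-A(4\eta M-\Gamma_t).
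\]
Since $\partial_tv-\beta\partial_tW=\beta(\partial_tv-\partial_tW)+2\eta\,\partial_tv$, we obtain
\[
\partial_tv-\beta\,\partial_tW\ge-C\eta-R+A\Gamma_t+2\eta\log\psi_t .
\]
We integrate against $\psi_t\mu$, using
\[
\int_X\psi_t\,d\mu\le m,\qquad \int_X\Gamma_t\,m_t\ge(n+1)e(t),\qquad \psi_t\log\psi_t\ge\psi_t\log\eta^n-\eta^n .
\]
This gives
\[
e'(t)\ge A(n+1)e(t)-C\eta^{n+1}|\log\eta|-\int_XR_t\xi_t\,d\mu .
\]
As in Step 4 of the proof of Theorem B, $\int R\,\xi\,d\lambda\to0$ as $\tau\to0$. By Gronwall's lemma, for fixed $\eta$,
\[
-e(t)\le C\eta^{n+1}|\log\eta|+o(1)\quad\text{on }[\tau,S],\ \text{ as }\tau\to0 .
\]

Finally $e(t)\le m\sup_X\Gamma_t$. Also $\int_X(\sup_X\Gamma_t-\Gamma_t)\,dV\le C\eta$, by compactness of normalized $\theta$-psh functions. Hence $\int_X|\Gamma_t|\,dV\le C\eta|\log\eta|+o(1)$. Since $f_t\ge\Gamma_t$ and $W_t\to u_t$ as $\tau\to0$, we get, for every $t\in\,]0,S]$,
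\[
\int_X(\beta u_t-v_t-2\eta M)_+\,dV\le C\eta|\log\eta| .
\]
Letting $\eta\to0$ gives $u_t\le v_t$ almost everywhere, hence everywhere.
\end{proof}

\end{document}
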